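\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\veps}{\varepsilon}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\oRe}{\operatorname{Re}}
\newcommand{\oIm}{\operatorname{Im}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Convergent expansions for Euler-Poisson solitary waves]{Convergent KdV expansions of solitary waves for the Euler-Poisson system at all amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bae and Kwon proved that small solitary waves of the one-dimensional Euler-Poisson system agree with the Korteweg-de Vries (KdV) soliton up to an error of second order in the amplitude. We remove the smallness assumption and go to all orders. For every ion temperature and every speed at which a solitary wave exists, the wave is a convergent series in powers of a single $\sech^2$ profile, and all the coefficients are positive. We find the exact radius of convergence. It gives the optimal geometric rate of approximation and the exact strip of analyticity of the wave. The representation persists for the peaked wave of greatest height. We also show that the classical expansion in powers of the excess speed converges for small waves, with the optimal range of exponential weights and uniformly in the temperature. For the pressureless system, we prove that this classical expansion diverges before the highest wave is reached.
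\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the Euler-Poisson system for ions on $\mathbb{R}$,
\begin{equation}\tag{EP}\label{EP}
\left\{
\begin{array}{l}
\partial_t n+\partial_x(nu)=0,\\[2pt]
\partial_t u+u\partial_x u+\sigma\,\partial_x\ln n=-\partial_x\phi,\\[2pt]
\partial_x^2\phi=e^\phi-n,
\end{array}
\right.
\end{equation}
subject to
\begin{equation}\tag{BC}\label{BC}
(n,u,\phi)\to(1,0,0)\quad\text{as}\quad |x|\to\infty .
\end{equation}
The constant $\sigma$ is zero in the \emph{pressureless} model and positive in the \emph{isothermal} model. Let $V:=\sqrt{1+\sigma}$. Smooth solitary waves exist for the speeds $c$ in a bounded interval $(V,c_\sigma)$. Set
\begin{equation}\label{xi}
\veps:=c-V,\qquad \xi:=\veps^{1/2}(x-ct),\qquad
n_{\mathrm{KdV}}(\xi):=\frac3V\sech^2\Big(\sqrt{V/2}\,\xi\Big).
\end{equation}
Bae and Kwon \cite[Theorem 1.2]{BK} showed that for each $\sigma\ge0$ there are $\veps_1,\alpha>0$ such that
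\begin{equation}\label{BKest}
\Big|\partial_\xi^k\big[(n-1,u,\phi)-\veps(1,V,1)\,n_{\mathrm{KdV}}\big]\Big|\le C_k\veps^2e^{-\alpha|\xi|}
\qquad(0<\veps<\veps_1,\ k\ge0).
\end{equation}
Their additional parameter $\gamma$ can be absorbed into $\veps$ and $\xi$.

We show that \eqref{BKest} is the first step of an exact representation which holds for \emph{all} $\sigma\geq0$ and \emph{all} $c\in(V,c_\sigma)$. Let
\begin{equation}\label{lambda}
b:=c^2-\sigma,\qquad \lambda:=1-\frac1b,\qquad y:=\sqrt\lambda\,(x-ct),\qquad S(y):=\sech^2\frac y2 .
\end{equation}
Thus $S$ is the KdV profile with the exact decay rate of the wave. We prove that
\begin{equation}\label{series}
(n-1,u,\phi)=\sum_{k=1}^\infty(n_k,u_k,\phi_k)\,S(y)^k,\qquad n_k,u_k,\phi_k>0,
\end{equation}
and we determine how fast this series converges.

\subsection{Physical background}
The unknowns $n$, $u$ and $\phi$ are the ion density, the ion velocity and the electric potential in dimensionless units. The term $e^\phi$ is the density of electrons in Boltzmann equilibrium, $\sigma$ is the ratio of the ion temperature to the electron temperature, and $V$ is the ion sound speed; see \cite{Ch}.

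\subsection{Main results}
We first fix some notation. For a traveling wave of speed $c>V$, the first two equations of \eqref{EP} integrate to
\begin{equation}\label{H}
u=c\Big(1-\frac1n\Big),\qquad \phi=H(n):=\frac{c^2}{2}\Big(1-\frac1{n^2}\Big)-\sigma\ln n .
\end{equation}
The function $H$ increases from $(0,n_s)$ onto $(-\infty,\phi_s)$, where
\begin{equation}\label{sonic}
n_s:=\frac{c}{\sqrt\sigma},\qquad u_s:=c-\sqrt\sigma,\qquad \phi_s:=\int_{\sqrt\sigma}^{c}\Big(r-\frac\sigma r\Big)dr
\end{equation}
is the sonic state. Here $n_s=\infty$ if $\sigma=0$. We write $\sN$ for the inverse of $H$ on this interval, and we put
\begin{equation}\label{W}
\sU(\phi):=c\Big(1-\frac1{\sN(\phi)}\Big),\qquad W(\phi):=\int_0^\phi\big(e^\psi-\sN(\psi)\big)\,d\psi .
\end{equation}
The critical speed $c_\sigma$ is the unique root $c>V$ of $e^{\phi_s}=1+u_s^2$ (see the Appendix).

We use the following known fact (\cite[Theorem 1.1 and Section 2]{BK}; see also \cite{Cor,LS,Sag}). For $V<c<c_\sigma$, the problem \eqref{EP}--\eqref{BC} has a non-trivial smooth traveling wave of speed $c$, unique up to translation. After a translation it is even and strictly decreasing for $y>0$, and its peak values $(n_*,u_*,\phi_*)$ satisfy $1<n_*<n_s$. We call it the \emph{solitary wave}. Lemma \ref{Lem_b} below gives $1<b<3$, whence $\frac23V\veps<\lambda<2V\veps$.

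Our first theorem has no smallness assumption.

\begin{theorem}\label{Thm1}
Let $\sigma\ge0$ and $V<c<c_\sigma$.
\begin{enumerate}[(i)]
\item The solitary wave has the expansion \eqref{series} on $\mathbb{R}$, with strictly positive coefficients.
\item As power series in $S$, the three series in \eqref{series} have the same radius of convergence $R>1$, namely
\begin{equation}\label{R}
R=\frac1{\cos^2(\eta/2)},\qquad \eta:=\sqrt\lambda\int_{\phi_*}^{\phi_s}\frac{d\psi}{\sqrt{-2W(\psi)}}\in(0,\pi).
\end{equation}
Their sums at $S=R$ are $(n_s-1,u_s,\phi_s)$. For all $M\ge0$ and $y\in\mathbb{R}$,
\begin{equation}\label{tail}
0<\phi(y)-\sum_{k=1}^M\phi_kS(y)^k\le\phi_s\Big(\frac{S(y)}{R}\Big)^{M+1}.
\end{equation}
The same bounds hold for $u$ and $n-1$, with $\phi_s$ replaced by $u_s$ and $n_s-1$. The wave extends holomorphically to the strip $|\oIm y|<\eta$, and to no wider one.
\item There is an absolute constant $C$ such that $C^{-1}\lambda\le R^{-1}\le C\lambda$ and, for $y\in\mathbb{R}$,
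\begin{equation}\label{global}
\frac1{n_*}\Big|V^2(n-1)-\frac32\lambda S\Big|+\Big|Vu-\frac32\lambda S\Big|+\Big|V^2\phi-\frac32\lambda S\Big|\le C\lambda^2S .
\end{equation}
\end{enumerate}
\end{theorem}

The rate in \eqref{tail} is optimal. Indeed, the error exceeds $\phi_{M+1}S^{M+1}$, so $R$ cannot be replaced by a larger number at any point $y$, whatever constant is put in front. When $\sigma=0$ we have $n_s=\infty$, and for $n$ one has instead the bound $C_\rho(S/\rho)^{M+1}$ for each $\rho\in[1,R)$. The factor $1/n_*$ in \eqref{global} is needed because $n_*\to\infty$ when $\sigma=0$ and $c\to c_0$.

At $c=c_\sigma$ there is a \emph{peaked} wave \cite{BMW,Cor,LS}. Its potential is even and continuous, equals $\phi_s$ at $y=0$, decreases strictly to $0$ for $y>0$, and solves the traveling wave equations for $y\neq0$.

\begin{proposition}\label{PropPeak}
For every $\sigma\ge0$, the peaked wave has the expansion \eqref{series} for $y\ne0$, with non-negative coefficients. The series for $u$ and $\phi$, and for $n$ if $\sigma>0$, converge uniformly on $\mathbb{R}$.
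\end{proposition}

We next turn to the classical expansion in powers of $\veps$ at fixed $\xi$,
\begin{equation}\label{formal}
(n-1,u,\phi)=\sum_{j=1}^\infty\veps^j\big(n_{(j)},u_{(j)},\phi_{(j)}\big)(\xi).
\end{equation}
Put $\zeta:=\sqrt{2V}\,\xi$ and $\tau:=V^{-2}$, so that $n_{\mathrm{KdV}}=3V^{-1}S(\zeta)$.

\begin{theorem}\label{Thm2}
For each $\sigma\geq0$ there are functions $n_{(j)},u_{(j)},\phi_{(j)}$, independent of $\veps$ and holomorphic for $|\oIm\zeta|<\pi$, with the following property. For every $\theta\in(0,1)$ there is a constant $C_\theta$, depending only on $\theta$, such that if $0<C_\theta V\veps<1$, then $c<c_\sigma$ and
\begin{multline}\label{allorder}
V^2\Big|n-1-\sum_{j=1}^M\veps^jn_{(j)}\Big|+V\Big|u-\sum_{j=1}^M\veps^ju_{(j)}\Big|+V^2\Big|\phi-\sum_{j=1}^M\veps^j\phi_{(j)}\Big|\\
\le(C_\theta V\veps)^{M+1}e^{-\theta|\oRe\zeta|}
\end{multline}
for all $M\ge0$ and $|\oIm\zeta|<\theta\pi$. In particular, \eqref{formal} converges. Moreover, $(n_{(1)},u_{(1)},\phi_{(1)})=(1,V,1)\,n_{\mathrm{KdV}}$ and
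\begin{equation}\label{phi2}
\phi_{(2)}=\Big[-3(5+\tau)+\frac94(6+\tau)S(\zeta)+\frac34(4-\tau)\,\zeta\tanh\frac\zeta2\Big]S(\zeta).
\end{equation}
The estimate \eqref{BKest} holds for every $\alpha<\sqrt{2V}$, and it fails for $\alpha=\sqrt{2V}$.
\end{theorem}

Since $\phi_{(2)}(0)=-\frac34(2+\tau)\ne0$, the order $\veps^2$ in \eqref{BKest} is exact. The range of strips is also optimal, because $n_{\mathrm{KdV}}$ has poles at $\zeta=\pm i\pi$.

One may ask whether \eqref{formal}, like \eqref{series}, converges for every smooth solitary wave. It does not.

\begin{theorem}\label{Thm3}
Let $\sigma=0$. There are $a,\xi_0>0$ such that for real $\xi$ with $0<|\xi|<\xi_0$, the radius of convergence of $\sum_j\veps^jn_{(j)}(\xi)$ is at most $c_0-1-a|\xi|^{2/3}$.
\end{theorem}

Thus the rearrangement \eqref{series} is necessary for a result on the whole range of speeds. We do not decide whether \eqref{formal} converges on the whole range for some $\sigma>0$.

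The proof of Theorem \ref{Thm1} rests on two observations. First, the operator $(1-\partial_y^2)^{-1}$ maps each $S^k$, $k\ge2$, to a polynomial in $S$ with non-negative coefficients (Lemma \ref{Lem_G}). Hence an equation $v-v''=p(v)$ can be solved among series in $S$ with non-negative coefficients, provided that the Taylor coefficients of $p$ are non-negative. The Poisson equation does not have this property at large amplitude: for $\sigma=0$ its quadratic coefficient is a positive multiple of $3c^{-4}-1$, which is negative near $c_0\approx1.585$. The second observation is that the unknown
\[
v=1-e^{-\phi/2},
\]
together with the first integral, restores the property for all $\sigma$ and all admissible $c$ (Lemma \ref{Lem_p}). Positivity then places the nearest singularity of the wave on the imaginary axis, where it can be computed.

\subsection{Motivation and related results}
The KdV approximation for \eqref{EP} was found formally by Sagdeev \cite{Sag} and by Washimi and Taniuti \cite{WT}. Guo and Pu \cite{GP} justified it for the initial value problem. For solitary waves, the closest earlier result is \eqref{BKest}, which is an input to the stability theorems of \cite{BK2,BCM}. Bae, Cuccagna and Maeda \cite{BCM} also relate $\alpha$ to the linear decay rate and bound two $c$-derivatives of the remainder. At the other end of the range, Bae, Moon and Woo \cite{BMW} describe the singularity of the peaked wave. Singular periodic waves are studied in \cite{GHHR}.

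Finitely many higher order corrections, the so-called dressed solitons, have long been computed formally in plasma physics \cite{IMK,KT,MW,WJ}. In particular, \eqref{phi2} with $\sigma=0$ goes back to \cite{IMK}, and the adjustment of the width in \eqref{lambda} is in the spirit of \cite{KT,MW}. Expansions in powers of $\sech^2$ are classical for water waves as well \cite{Fen}. We are not aware of an earlier proof of convergence of \eqref{series} or \eqref{formal}, or of the positivity of the coefficients in \eqref{series}.

Some of our tools are standard. Fixed point arguments in cones were applied to solitary waves by Benjamin, Bona and Bose \cite{BBB}, although with a different cone. The implicit function theorem in the KdV scaling is used, for instance, in \cite{SW}. Theorem \ref{Thm3} is an analogue of the Laplace limit for Kepler's equation \cite{Col}. Schwartz \cite{Sch} observed numerically that Stokes' expansion also fails before the highest wave.

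Section 2 proves Theorem \ref{Thm1}(i). Section 3 proves Theorem \ref{Thm1}(ii) and Proposition \ref{PropPeak}. Section 4 contains the proofs of Theorem \ref{Thm1}(iii) and Theorem \ref{Thm2}, and Section 5 that of Theorem \ref{Thm3}. Elementary calculations are collected in Section 6.

We shall often use Pringsheim's theorem \cite[Theorem IV.6]{FS}: if a power series with non-negative coefficients has radius of convergence $r\in(0,\infty)$, then $r$ is a singular point of its sum. Consequently, a function which is real analytic on $[0,r)$ and has non-negative Taylor coefficients at $0$ equals its Taylor series on $[0,r)$.

\section{Positive expansion of solitary wave solution}

\subsection{The pseudopotential}
The solitary wave is $(n,u,\phi)=(\sN(\phi),\sU(\phi),\phi)$, where $\phi=\phi(y)$ satisfies
\begin{equation}\label{ODE}
\lambda\phi''=W'(\phi)=e^\phi-\sN(\phi),\qquad \lambda(\phi')^2=2W(\phi).
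\end{equation}
From \eqref{H} we have
\begin{equation}\label{ell}
\sN'=\sN\,\ell(\sN),\qquad \ell(n):=\frac{n^2}{c^2-\sigma n^2}=\sum_{j=0}^\infty\frac{\sigma^jn^{2j+2}}{c^{2j+2}}\quad(|n|<n_s).
\end{equation}
Hence $\phi-\ln\sN(\phi)$ is strictly concave, and it vanishes at $0$ with slope $\lambda>0$. This function has the sign of $W'$. So on $[0,\phi_s]$ the function $W$ either increases, or first increases and then decreases. Also,
\[
W(\phi_s)=e^{\phi_s}-1-\int_1^{n_s}nH'(n)\,dn=e^{\phi_s}-1-u_s^2 .
\]
By \eqref{sign} in the Appendix, we conclude for $c>V$ that
\begin{equation}\label{zero}
W\text{ has a zero in }(0,\phi_s)\quad\Longleftrightarrow\quad c<c_\sigma .
\end{equation}
This zero is then unique and simple, it equals $\phi_*$, and $W<0$ on $(\phi_*,\phi_s]$. For fixed $\phi>0$, the value $\sN(\phi)$ decreases with $c$. Therefore $W(\phi)$ increases with $c$, and so does $\phi_*$.

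The following bounds are proved in the Appendix.

\begin{lemma}\label{Lem_b}
If $V<c\le c_\sigma$, then $1<b<3$, $\phi_s<3/2$, $V^2\phi_s\le9$ and $Vu_s\le3$.
\end{lemma}

\subsection{A change of unknown}
In the rest of this section, $V<c<c_\sigma$. Let $m_k:=\sN^{(k)}(0)$, so that $m_0=1$ and $m_1=1/b$.

\begin{lemma}\label{Lem_N}
For all $k\ge0$,
\begin{equation}\label{mk}
m_{k+1}\ge\frac{2k+1}{b}\,m_k>0 .
\end{equation}
The functions $\sN-1$ and $\sU$ equal their Taylor series on $[0,\phi_s)$, and all their coefficients of order at least one are positive.
\end{lemma}

\begin{lemma}\label{Lem_p}
The function $v:=1-e^{-\phi/2}$ satisfies
\begin{equation}\label{veq}
v-v''=p(v),\qquad p(v)=\sum_{k=2}^\infty p_kv^k,
\end{equation}
where $p_k>0$ for all $k\ge2$, and the series converges for $|v|<v_s:=1-e^{-\phi_s/2}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lem_N}]
By \eqref{ell}, $\sN^{(k)}=q_k(\sN)$, where $q_0(n)=n$ and $q_{k+1}(n)=nq_k'(n)\ell(n)$. By induction, $q_k$ is a power series with non-negative coefficients which converges for $|n|<n_s$ and contains only powers $n^j$ with $j\ge2k+1$. Thus
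\[
m_{k+1}=q_k'(1)\,\ell(1)\ge(2k+1)\,q_k(1)/b,
\]
which gives \eqref{mk}. Next, $\sU'=c\,\ell(\sN)/\sN$ is a power series in $\sN$ with non-negative coefficients and first term $\sN/c$. So all derivatives of $\sU$ at $0$ are positive. Pringsheim's theorem gives the convergence on $[0,\phi_s)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem_p}]
Let
\[
Q(\phi):=W(\phi)-W'(\phi)=\sN(\phi)-1-\int_0^\phi\sN(\psi)\,d\psi .
\]
Note that the term $e^\phi$ has cancelled. Using both equations in \eqref{ODE}, we get
\[
\lambda v''=\frac{1-v}{2}\Big(\lambda\phi''-\frac\lambda2(\phi')^2\Big)=-\frac{1-v}2\,Q(\phi).
\]
Hence $v-v''=p(v)$, where
\[
p(v):=v+\frac{1-v}{2\lambda}\,Q(\phi),\qquad \phi=-2\ln(1-v).
\]
The function $p$ is real analytic on $[0,v_s)$. Since $d\phi/dv=2/(1-v)$, we find
\begin{equation}\label{p''}
\lambda p'(v)=\lambda+Q'(\phi)-\frac12Q(\phi),\qquad
\lambda p''(v)=\frac{(2\sN''-3\sN'+\sN)(\phi)}{1-v}.
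\end{equation}
As $Q(0)=0$ and $Q'(0)=1/b-1=-\lambda$, we have $p(0)=p'(0)=0$.

The $k$-th derivative of $2\sN''-3\sN'+\sN$ at $0$ is $2m_{k+2}-3m_{k+1}+m_k$. For $k=0$, \eqref{mk} shows that this is at least $6b^{-2}-3b^{-1}+1$, which is positive. For $k\ge1$, \eqref{mk} and $b<3$ give
\[
2m_{k+2}\ge\frac{10}{b}\,m_{k+1}>3m_{k+1},
\]
so it is again positive. The functions $-2\ln(1-v)$ and $(1-v)^{-1}$ have non-negative Taylor coefficients, and those of the latter are all equal to $1$. By \eqref{p''}, every Taylor coefficient of $p''$ is positive. Convergence for $|v|<v_s$ follows from Pringsheim's theorem.
\end{proof}

\subsection{The resolvent on powers of $S$}
Let $\cA$ be the Banach algebra of functions
\[
f=\sum_{k\ge1}f_kS^k,\qquad \|f\|:=\sum_{k\geq1}|f_k|<\infty .
\]
The coefficients are determined by $f$, because $S$ takes all values in $(0,1]$. Let $\cA_2$ be the subspace where $f_1=0$, let $\cP_j$ be the span of $S,\dots,S^j$, and let $\cA^+$ be the cone where all $f_k\ge0$. For $f\in\cA^+$ we have $\|f\|=f(0)$. For bounded continuous $h$, the unique bounded solution of $g-g''=h$ is
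\[
(Gh)(y):=\frac12\int_{\mathbb{R}}e^{-|y-y'|}h(y')\,dy' .
\]

\begin{lemma}\label{Lem_G}
The operator $G$ has the following properties.
\begin{enumerate}[(i)]
\item For $k\ge1$, $GS^{k+1}\in\cP_k\cap\cA^+$, and its coefficient of $S^k$ is positive. In particular, $GS^2=\frac23S$.
\item $G:\cA_2\to\cA$ is compact.
\item If $h\in\cA_2\cap\cA^+$ and $g=Gh$, then $g\in\cA^+$, $g(y)\ge g(0)e^{-|y|}$ and $g_1\ge\|g\|/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $(S')^2=S^2(1-S)$ and $S''=S-\frac32S^2$, we obtain
\begin{equation}\label{LSk}
(1-\partial_y^2)S^k=(1-k^2)S^k+k\big(k+\tfrac12\big)S^{k+1}.
\end{equation}
Applying $G$ gives
\[
k\big(k+\tfrac12\big)\,GS^{k+1}=S^k+(k^2-1)\,GS^k .
\]
The last term vanishes for $k=1$, so (i) follows by induction.

By (i), $\|GS^k\|=(GS^k)(0)=\int_0^\infty e^{-y}S^k\,dy$ for $k\ge2$, and this tends to $0$ as $k\to\infty$. Since $\|\cdot\|$ is an $\ell^1$ norm, $G$ is bounded on $\cA_2$ and is a norm limit of operators of finite rank. This proves (ii).

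In (iii), $g\in\cA^+$ by (i) and (ii). The pointwise bound follows from $e^{-|y-y'|}\ge e^{-|y|}e^{-|y'|}$. Finally, $e^{|y|}S(y)\to4$ as $|y|\to\infty$, so $4g_1=\lim e^{|y|}g(y)\ge g(0)$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm1}(i)}
Let $v_*:=v(0)$, so that $0<v_*<v_s$. The set
\[
K:=\big\{f\in\cA^+:\ \|f\|=1,\ f_1\ge1/4\big\}
\]
is non-empty, closed and convex. By Lemma \ref{Lem_p}, the map $f\mapsto p(v_*f)$ is continuous from $K$ to $\cA_2\cap\cA^+$, and $\|p(v_*f)\|=p(v_*)$. The coefficient of $S^2$ in $p(v_*f)$ is at least $p_2v_*^2/16$. Hence $\|Gp(v_*f)\|\ge p_2v_*^2/24$ on $K$. By Lemma \ref{Lem_G},
\[
Tf:=\frac{Gp(v_*f)}{\|Gp(v_*f)\|}
\]
defines a continuous map of $K$ into a compact subset of $K$. Schauder's theorem gives a fixed point $f$. The function $\tilde v:=v_*f$ is even and tends to $0$ at infinity, and for some $\Lambda>0$,
\[
\tilde v-\tilde v''=\Lambda\,p(\tilde v),\qquad \tilde v(0)=v_*,\qquad\tilde v'(0)=0 .
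\]
The quantity $(\tilde v')^2-\tilde v^2+2\Lambda\int_0^{\tilde v}p$ is constant, and the constant is zero because $\tilde v\to0$. At $y=0$ this gives $v_*^2=2\Lambda\int_0^{v_*}p$. The same argument applied to \eqref{veq} gives $v_*^2=2\int_0^{v_*}p$. Therefore $\Lambda=1$, and $\tilde v=v$ by uniqueness for the initial value problem.

We have shown that $v=\sum_kv_kS^k\in\cA^+$, that $v=Gp(v)$, and that
\begin{equation}\label{vlow}
v(y)\ge v_*e^{-|y|},\qquad v_1\ge v_*/4 .
\end{equation}
The coefficient of $S^{k+1}$ in $p(v)$ is at least $p_{k+1}v_1^{k+1}>0$. Hence $v_k>0$ for every $k$, by Lemma \ref{Lem_G}(i). Now $\phi=2\sum_{j\ge1}v^j/j$, $n=\sN(\phi)$ and $u=\sU(\phi)$. By Lemma \ref{Lem_N}, these substitutions involve only convergent series of positive terms, which may be rearranged. This proves \eqref{series}. \qed

\begin{remark}
We have $\phi_1=2v_1$, and $1-e^{-\phi/2}\ge\phi/3$ on $[0,3/2]$. So \eqref{vlow} and Lemma \ref{Lem_b} give, on the whole range of speeds,
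\begin{equation}\label{sandwich}
\tfrac16\phi_*S\le\phi_1S<\phi\le\phi_*S .
\end{equation}
The coefficients can be computed. The second equation in \eqref{ODE} gives
\[
\phi_1=\frac{\phi_*}4\exp\int_0^{\phi_*}\Big(\sqrt{\frac{\lambda}{2W(\psi)}}-\frac1\psi\Big)d\psi .
\]
For $k\ge2$, the first equation and \eqref{LSk} express $\phi_k$ as a polynomial in $\phi_1,\dots,\phi_{k-1}$.
\end{remark}

\section{Radius of convergence and peaked wave}

\begin{proof}[Proof of Theorem \ref{Thm1}(ii)]
Let $F(s):=\sum_k\phi_ks^k$, and let $R\ge1$ be its radius of convergence.

\textit{Step 1}: We show that $R>1$. Both $\phi$ and $S$ are even and analytic near $y=0$, and $S''(0)\neq0$. Hence $\phi$ is an analytic function of $S$ near $S=1$, and this function agrees with $F$ to the left of $1$. By Pringsheim's theorem, $R>1$.

\textit{Step 2}: We follow the wave along the imaginary axis. Since $F(1)=\phi_*<\phi_s$ and $F(s)\ge\phi_1s$, the number
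\[
R_1:=\sup\{s\in(0,R):F(s)<\phi_s\}
\]
lies in $(1,\infty)$. Write $R_1=\cos^{-2}(\eta_1/2)$ with $0<\eta_1<\pi$. As $S(i\omega)=\cos^{-2}(\omega/2)$, the function
\[
\psi(\omega):=F\big(\cos^{-2}(\omega/2)\big),\qquad 0\le\omega<\eta_1,
\]
is the continuation of $\phi$ to $y=i\omega$. It takes values in $[\phi_*,\phi_s)$, and $\psi'>0$ for $\omega>0$. By \eqref{ODE} and analyticity,
\begin{equation}\label{psi}
\lambda\psi''=\sN(\psi)-e^\psi,\qquad\lambda(\psi')^2=-2W(\psi).
\end{equation}

Suppose that $\psi(\eta_1-)<\phi_s$. Then $R_1=R$. Moreover $(\psi,\psi')$ stays in a compact set on which the first equation in \eqref{psi} is analytic, so $\psi$ continues analytically past $\eta_1$. The map $\omega\mapsto\cos^{-2}(\omega/2)$ is locally biholomorphic at $\eta_1$. Thus $F$ is regular at $R$, contrary to Pringsheim's theorem. We conclude that $\psi(\eta_1-)=\phi_s$. Integrating the second equation in \eqref{psi} gives $\eta_1=\eta$.

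\textit{Step 3}: We show that $R=R_1$. Otherwise $\psi$ is analytic at $\eta$, and $\psi'(\eta)>0$. Then $\sN(\psi)=e^\psi+\lambda\psi''$ has a bounded derivative as $\omega\uparrow\eta$. This is impossible, since $\sN'(\phi)\to\infty$ as $\phi\uparrow\phi_s$ by \eqref{ell}. Hence \eqref{R} holds, and $F(R)=\phi_s$ by monotone convergence.

\textit{Step 4}: By Lemma \ref{Lem_N}, the series for $\sN(F)-1$ and $\sU(F)$ converge for $0\le s<R$. Their coefficients dominate fixed positive multiples of the $\phi_k$. So they too have radius $R$, and their sums at $R$ are $n_s-1$ and $u_s$. Since $S/R<1$,
\[
0<\sum_{k>M}\phi_kS^k\le\Big(\frac SR\Big)^{M+1}\sum_{k>M}\phi_kR^k\le\phi_s\Big(\frac SR\Big)^{M+1},
\]
and likewise for $u$ and $n-1$. Finally,
\begin{equation}\label{cosh}
\Big|\cosh\frac y2\Big|^2=\sinh^2\frac{\oRe y}2+\cos^2\frac{\oIm y}2 .
\end{equation}
Thus $|S(y)|<R$ for $|\oIm y|<\eta$, and the wave is holomorphic in this strip. It is singular at $y=i\eta$, because $F$ is singular at $R$.
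\end{proof}

\begin{proof}[Proof of Proposition \ref{PropPeak}]
As $c\uparrow c_\sigma$, the peak value $\phi_*$ increases. Its limit is the sonic value $\phi_s$ at $c_\sigma$, since a smaller limit would be a zero of $W$ at $c=c_\sigma$, contrary to \eqref{zero}. The functions $F$ are bounded by $3/2$ in the unit disc. So along a sequence $c\uparrow c_\sigma$ they converge locally uniformly to a function $F_\infty$. This function vanishes at $0$ and has non-negative Taylor coefficients, whose sum is at most $\phi_s$.

Put $\phi:=F_\infty(S)$. Passing to the limit in \eqref{vlow} gives $1-e^{-\phi(y)/2}\ge v_se^{-|y|}$ for $y\ne0$. Hence $\phi(0)=F_\infty(1)=\phi_s$. The function $\phi$ is even and continuous, and it decreases strictly to $0$ for $y>0$. For $y\ne0$ it is smaller than $\phi_s$, and we may pass to the limit in \eqref{ODE}. These properties determine $\phi$ by quadrature, so it is the potential of the peaked wave. The expansions of $n$ and $u$ follow from Lemma \ref{Lem_N}, whose proof also applies at $c=c_\sigma$. The sums of the coefficients are $n_s-1$, $u_s$ and $\phi_s$, which gives the assertion on uniform convergence.
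\end{proof}

\section{Small amplitude expansion}

\subsection{Analyticity in $\lambda$}
We normalize the wave by
\[
U:=\big(V^2(n-1),\,Vu,\,V^2\phi\big).
\]
The norm of a triple is the sum of the norms of its components.

\begin{proposition}\label{PropLambda}
There are absolute constants $\lambda_0\in(0,1/2)$ and $C_0\ge1$ such that the following holds. For each $\sigma\ge0$ there are $U_j\in\cP_j^3$, $j\ge1$, with $\|U_j\|\le C_0\lambda_0^{-j}$, such that for $0<\lambda<\lambda_0$ we have $c<c_\sigma$ and
\begin{equation}\label{Ulambda}
U=\sum_{j=1}^\infty\lambda^jU_j .
\end{equation}
Here $U_1=\frac32(1,1,1)S$, and the third component of $U_2$ is
\begin{equation}\label{F1}
-\frac98(2+\tau)S+\frac9{16}(6+\tau)S^2 .
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1}: We write the equations in a form which is regular for all $\tau\in[0,1]$, including the value $\tau=0$ that corresponds to $\sigma=\infty$. Let $\Phi:=V^2\phi$ and $\nu:=V^2\ln n$. With $b=(1-\lambda)^{-1}$, the relation $\phi=H(n)$ reads
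\[
\Phi=b\nu-\big(1+\tau(b-1)\big)\frac{e^{-2\tau\nu}-1+2\tau\nu}{2\tau^2}.
\]
The right-hand side is entire in $(\nu,\tau)$ and holomorphic for $|\lambda|<1$. By the inverse function theorem and compactness, there is $r>0$ such that this equation has a holomorphic solution $\nu=(1-\lambda)\Phi+O(\Phi^2)$ for $|\Phi|,|\lambda|\le r$, bounded uniformly in $\tau\in[0,1]$. For real arguments $\nu$ is real and $\partial_\Phi\nu>0$. So for $\tau,\lambda>0$ it describes the branch $n<n_s$; that is, $\tau\Phi<\phi_s$ and $e^{\tau\nu}=\sN(\tau\Phi)$.

The first two components of $U$ are
\begin{equation}\label{comp}
\frac{e^{\tau\nu}-1}{\tau}\qquad\text{and}\qquad\sqrt{1+\tau(b-1)}\;\frac{1-e^{-\tau\nu}}{\tau}.
\end{equation}
Both are uniformly bounded holomorphic functions of $(\Phi,\lambda)$, of the form $\Phi\,(1+O(|\Phi|+|\lambda|))$. The first equation in \eqref{ODE} becomes
\[
\lambda\Phi''=\frac{e^{\tau\Phi}-e^{\tau\nu}}\tau=:\lambda\Phi-\Phi^2B(\Phi,\lambda,\tau).
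\]
Here $B$ is holomorphic and uniformly bounded, and (see the Appendix)
\begin{equation}\label{B}
B=1-3\lambda+\Big(2+\frac\tau3\Big)\Phi+O(|\lambda|^2+|\Phi|^2).
\end{equation}
With $\Phi=\lambda f$, we are led to solve
\begin{equation}\label{feq}
f-G\big[f^2B(\lambda f,\lambda,\tau)\big]=0
\end{equation}
in the complex algebra $\cA$.

\textit{Step 2}: For $\lambda=0$, the function $f=\frac32S$ solves \eqref{feq}. The linearized operator $Lg:=g-3G(Sg)$ does not depend on $\tau$. It is a compact perturbation of the identity, by Lemma \ref{Lem_G}. If $Lg=0$, then $g$ is an even solution of $g''=(1-3S)g$, and $g$ and $g'$ are bounded. The odd function $S'$ solves the same equation and decays together with its derivative. Their Wronskian therefore vanishes, and parity forces $g=0$. So $L$ is invertible on $\cA$.

By the analytic implicit function theorem, there is $\lambda_0>0$, independent of $\tau$, such that \eqref{feq} has a solution
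\[
f=\sum_{j\ge0}\lambda^jF_j,\qquad F_0=\tfrac32S,
\]
which is holomorphic near the disc $|\lambda|\le\lambda_0$ and satisfies $\|f-F_0\|\le1/2$ there. We take $2\lambda_0<\min\{r,1\}$. By uniqueness, $f$ is real for real $\lambda$.

For $0<\lambda<\lambda_0$ and $\tau>0$, the function $\phi=\tau\lambda f$ is an even decaying solution of $\lambda\phi''=W'(\phi)$, and $0<\phi(0)<\phi_s$. The first integral gives $W(\phi(0))=0$. By \eqref{zero}, we have $c<c_\sigma$ and $\phi(0)=\phi_*$. Thus $\phi$ is the potential of the solitary wave.

\textit{Step 3}: We show by induction that $F_j\in\cP_{j+1}$. Let $j\geq1$. The coefficient of $\lambda^j$ in $f^2B(\lambda f,\lambda,\tau)$ is $3SF_j$ plus a linear combination of products
\[
F_{j_1}\cdots F_{j_{m+2}},\qquad m\ge0,\quad j_1+\dots+j_{m+2}+m\le j,\quad\text{all }j_i<j .
\]
These products lie in $\cP_{j+2}\cap\cA_2$. By Lemma \ref{Lem_G}(i), $LF_j\in\cP_{j+1}$. The injective operator $L$ maps the finite-dimensional space $\cP_{j+1}$ into itself, hence onto itself. Therefore $F_j\in\cP_{j+1}$.

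Substituting $\Phi=\lambda f$ into \eqref{comp}, we see that $U$ is a holomorphic $\cA^3$-valued function of $\lambda$, uniformly bounded for $|\lambda|\le\lambda_0$. Its coefficient of $\lambda^j$ lies in $\cP_j^3$, because the same is true of each $\lambda^l\Phi^m$ with $m\ge1$. Cauchy's inequality gives the bound on $\|U_j\|$. The expression \eqref{F1} is $F_1$, which is computed in the Appendix.
\end{proof}

\subsection{Proof of Theorem \ref{Thm1}(iii)}
Suppose first that $\lambda\le\lambda_0/2$. Only the terms with $j\ge k$ in \eqref{Ulambda} contribute to the coefficient of $S^k$. This coefficient is therefore at most $2C_0(\lambda/\lambda_0)^k$, and $R^{-1}\le\lambda/\lambda_0$. Similarly, $|U-\lambda U_1|\le2C_0(\lambda/\lambda_0)^2S$, which implies \eqref{global}.

Now let $\lambda>\lambda_0/2$. Then $R^{-1}<1<2\lambda/\lambda_0$. By \eqref{series}, each component of $U$ lies between $0$ and its peak value times $S$. Lemma \ref{Lem_b} gives
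\[
V^2\phi_*\le9,\qquad Vu_*\le3,\qquad V^2(n_*-1)=V^2n_*u_*/c\le3n_* .
\]
So \eqref{global} holds in this case too.

It remains to bound $R$ from above. By \eqref{global} at $y=0$, there is an absolute constant $\lambda_1\in(0,\lambda_0)$ such that $V^2\phi_*\ge\lambda$ for $\lambda\le\lambda_1$. Since $\phi_*$ increases with $c$, we have $V^2\phi_*\ge\lambda_1\lambda$ on the whole range. From $\phi_1R\le F(R)=\phi_s$, \eqref{sandwich} and Lemma \ref{Lem_b}, we obtain
\[
R\le\frac{6\phi_s}{\phi_*}\le\frac{54}{\lambda_1\lambda}.\qquad\qed
\]

\subsection{Proof of Theorem \ref{Thm2}}
Let $\delta:=2V\veps$. Then $b=1+\delta+\tau\delta^2/4$, and
\begin{equation}\label{beta}
\lambda=\delta\beta^2,\qquad y=\beta\zeta,\qquad
\beta:=\Big(\frac{1+\tau\delta/4}{1+\delta+\tau\delta^2/4}\Big)^{1/2}=1-\frac{4-\tau}{8}\,\delta+O(\delta^2).
\end{equation}
The function $\beta$ is holomorphic in $\delta$ near $0$, uniformly in $\tau$.

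Fix $\theta\in(0,1)$, and let $\Sigma$ be the strip $|\oIm\zeta|<\theta\pi$. There is $\rho\ge1$ such that, for all complex $\beta$ close enough to $1$,
\begin{equation}\label{Sbound}
|S(\beta\zeta)|\le\rho\,e^{-\theta|\oRe\zeta|}\qquad(\zeta\in\Sigma).
\end{equation}
Indeed, for $|\oRe\zeta|\le1$ the point $\beta\zeta$ stays in a compact subset of $\{|\oIm y|<\pi\}$. For $|\oRe\zeta|\ge1$ we have $|\oRe(\beta\zeta)|\ge\theta|\oRe\zeta|$, and we apply \eqref{cosh}.

Choose $\delta_1>0$, depending only on $\theta$, so that \eqref{Sbound} and $\rho|\lambda|\le\lambda_0/2$ hold for all complex $|\delta|\le\delta_1$. Since $U_j\in\cP_j^3$, we have
\[
\big|\lambda^jU_j(\beta\zeta)\big|\le C_0\Big(\frac{|\lambda|}{\lambda_0}\Big)^j\rho^{j-1}|S(\beta\zeta)|\le C_02^{-j}e^{-\theta|\oRe\zeta|}.
\]
Hence \eqref{Ulambda} defines a holomorphic function of $(\zeta,\delta)\in\Sigma\times\{|\delta|<\delta_1\}$, bounded by $C_0e^{-\theta|\oRe\zeta|}$. Let $U_{(j)}(\zeta)$ be its Taylor coefficients in $\delta$. They do not depend on $\theta$. Cauchy's inequality gives, for $0<\delta\le\delta_1/2$,
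\[
\Big|U-\sum_{j=1}^M\delta^jU_{(j)}\Big|\le2C_0\Big(\frac\delta{\delta_1}\Big)^{M+1}e^{-\theta|\oRe\zeta|}.
\]
This yields \eqref{allorder} with $C_\theta=4C_0/\delta_1$.

We have $U_{(1)}=\frac32(1,1,1)S(\zeta)$, which is the KdV term. By \eqref{beta}, the third component of $U_{(2)}$ is
\[
-\frac{3(4-\tau)}8S(\zeta)-\frac{3(4-\tau)}{16}\,\zeta S'(\zeta)+F_1(\zeta).
\]
Since $\tau\delta^2=4\veps^2$, the function $\phi_{(2)}$ is four times this expression. Using \eqref{F1} and $S'=-S\tanh(\zeta/2)$, we obtain \eqref{phi2}.

Take $M=1$ in \eqref{allorder} and apply Cauchy's estimates in $\zeta$. This gives \eqref{BKest} with $\alpha=\theta\sqrt{2V}$. On the other hand, $\beta<1$ for every $\delta>0$, and $\phi\ge\phi_1S(\beta\zeta)$. Therefore $e^{|\zeta|}(\phi-\veps n_{\mathrm{KdV}})$ is unbounded on $\mathbb{R}$ for every admissible $\veps$, and \eqref{BKest} fails for $\alpha=\sqrt{2V}$. \qed

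\section{Divergence of the classical expansion}

\begin{proof}[Proof of Theorem \ref{Thm3}]
Let $\sigma=0$ and $\veps_0:=c_0-1$. Write $n^\veps(\xi)$ for the density of the wave of speed $c=1+\veps$. By symmetry we may take $\xi>0$. Since $\phi_*$ is a simple zero of $W$, analytic dependence on parameters in \eqref{ODE} shows that $\veps\mapsto n^\veps(\xi)$ is real analytic on $(0,\veps_0)$. We shall continue this function to a complex $\veps$ with $|\veps|<\veps_0$ at which the density is infinite.

\textit{Step 1}: We pass to the mass coordinate $X:=\int_0^zn\,dz'$, where $z=x-ct$, and to the unknown $w:=1/n$. Then $\phi=c^2(1-w^2)/2$ and $\phi_z=-c^2w_X$. The Poisson equation becomes
\begin{equation}\label{weq}
c^2w_{XX}=1-w\,e^{c^2(1-w^2)/2},\qquad w|_{X=0}=1/n_*,\quad w_X|_{X=0}=0,
\end{equation}
which is regular at $w=0$. In terms of $w$, the function $W$ is
\[
\Omega(w,c):=e^{c^2(1-w^2)/2}-1-c^2(1-w).
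\]
Since $e^{c_0^2/2}=1+c_0^2$, at $(w,c)=(0,c_0)$ we have
\[
\Omega=0,\qquad\Omega_w=c_0^2,\qquad\Omega_c=c_0(c_0^2-1).
\]
So $\Omega$ has a holomorphic root $w_*(c)=a_0(c_0-c)+O(|c-c_0|^2)$, where $a_0:=(c_0^2-1)/c_0>0$. For real $c$ slightly less than $c_0$, this root is $1/n_*$, by uniqueness of the zero in \eqref{zero}.

Let $w(X,c)$ be the holomorphic solution of \eqref{weq} near $(0,c_0)$ with initial value $w_*(c)$. It is even in $X$, and
\begin{equation}\label{wexp}
w(X,c)=a_0(c_0-c)+\frac{X^2}{2c_0^2}+O\big((|c-c_0|+|X|^2)^2\big).
\end{equation}
Put $\Xi(X,c):=\sqrt{c-1}\int_0^Xw(X',c)\,dX'$. For small real $X$, and real $c$ slightly less than $c_0$, we have
\begin{equation}\label{ident}
n^{c-1}\big(\Xi(X,c)\big)\,w(X,c)=1 .
\end{equation}

\textit{Step 2}: Define $h>0$ by $\xi=\sqrt{3\veps_0}\,c_0h^3$, and set
\[
X=\sqrt3\,c_0h\mu,\qquad c=c_0-h^2D/a_0 .
\]
By \eqref{wexp}, uniformly for bounded complex $\mu$ and $D$,
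\[
h^{-2}w=D+\tfrac32\mu^2+O(h^2),\qquad \Xi/\xi=D\mu+\tfrac12\mu^3+O(h^2).
\]
Let $D_0(\mu):=\mu^{-1}-\mu^2/2$. On the arc $\mu=e^{i\omega}$, $0\le\omega\le\pi/3$, we have
\[
\oRe D_0=\tfrac12+\cos\omega\,(1-\cos\omega)\ge\tfrac12 .
\]
Fix a thin connected open neighborhood $\mathcal{O}$ of this arc. For small $h$, the implicit function theorem solves $\Xi=\xi$ by a holomorphic function $D=D_0(\mu)+O(h^2)$ on $\mathcal{O}$. This function is real for real $\mu$ and satisfies $\oRe D\ge1/4$. Let $\veps(\mu)=c-1$ and $w(\mu)$ be the resulting holomorphic functions on $\mathcal{O}$. For small $h$,
\begin{equation}\label{inside}
|\veps(\mu)|\le\veps_0-\frac{h^2}{8a_0},\qquad h^{-2}w(\mu)=\frac{1+\mu^3}{\mu}+O(h^2)\qquad(\mu\in\mathcal{O}).
\end{equation}
By Hurwitz's theorem, $w(\mu)$ has a zero in $\mathcal{O}$ near $e^{i\pi/3}$.

\textit{Step 3}: Suppose that $Z(\veps):=1+\sum_j\veps^jn_{(j)}(\xi)$ has radius of convergence $r>\veps_0-h^2/(8a_0)$. By Theorem \ref{Thm2} and real analyticity, $Z(\veps)=n^\veps(\xi)$ for $0<\veps<\min\{r,\veps_0\}$. By \eqref{inside}, the function $Z(\veps(\mu))$ is holomorphic on $\mathcal{O}$. By \eqref{ident},
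\[
Z(\veps(\mu))\,w(\mu)=1
\]
for real $\mu$ near $1$, and hence on all of $\mathcal{O}$. This is impossible at the zero of $w$. Therefore $r\le\veps_0-h^2/(8a_0)$. Since $h^2$ is a fixed multiple of $\xi^{2/3}$, the theorem follows.
\end{proof}

\section{Appendix}

\subsection{The critical speed and proof of Lemma \ref{Lem_b}}
Regard $\ln(1+u_s^2)-\phi_s$ as a function of $c\ge\sqrt\sigma$. It vanishes at $c=\sqrt\sigma$ and tends to $-\infty$ as $c\to\infty$. Since $b+u_s^2=2cu_s$, its derivative is
\[
\frac{2u_s}{1+u_s^2}-\frac bc=\frac{u_s^2(1-b)}{c(1+u_s^2)} .
\]
Hence it has exactly one zero $c_\sigma>V$, and for $c>V$,
\begin{equation}\label{sign}
e^{\phi_s}-1-u_s^2\quad\text{has the sign of}\quad c-c_\sigma .
\end{equation}
This is the critical speed of \cite{BK}, where it is written as $\sqrt\sigma\,\zeta_\sigma$ for $\sigma>0$ and $\zeta_0$ for $\sigma=0$.

Let $V<c\le c_\sigma$ and $d:=u_s^2$. Clearly $b>1$ and $b\ge d$. The function $r-\sigma/r$ is concave, vanishes at $\sqrt\sigma$ and equals $b/c$ at $c$. Therefore
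\[
\phi_s\ge\frac{bu_s}{2c}=\frac{bd}{b+d}.
\]
Suppose that $b\ge3$. If $d\ge3$, then $\phi_s\ge d/2>\ln(1+d)$. If $d<3$, then
\[
\phi_s\ge\frac{3d}{3+d}>\ln(1+d),
\]
because the difference of the last two expressions vanishes at $d=0$ and has derivative $d(3-d)(3+d)^{-2}(1+d)^{-1}$. Both cases contradict \eqref{sign}, so $b<3$. The remaining bounds follow from $\phi_s\le b/2$, $u_s\le b/c$, $\phi_s\le u_sb/c$ and $c>V$.

\subsection{Derivation of \eqref{B} and \eqref{F1}}
From \eqref{ell},
\[
m_2=\frac{3c^2-\sigma}{b^3},\qquad m_3=\frac{15c^2-7\sigma}{b^4}+\frac{6\sigma(3c^2-\sigma)}{b^5}.
\]
For $\tau>0$, the definition of $B$ gives
\[
B=\frac{\tau(m_2-1)}2+\frac{\tau^2(m_3-1)}6\,\Phi+O(\Phi^2).
\]
Here $m_2=3(1-\lambda)^2+2\sigma(1-\lambda)^3$, so $\tau(m_2-1)/2=1-3\lambda+O(\lambda^2)$. At $\lambda=0$ we have $m_3-1=2(1+\sigma)(7+6\sigma)$, so $\tau^2(m_3-1)/6=2+\tau/3$. This proves \eqref{B} for $\tau>0$, and the case $\tau=0$ follows by continuity.

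The terms of order $\lambda$ in \eqref{feq} give
\[
(1-\partial_y^2-3S)F_1=-\frac{27}4S^2+\frac{27}8\Big(2+\frac\tau3\Big)S^3 .
\]
By \eqref{LSk}, the operator on the left maps $S$ to $-\frac32S^2$ and $S^2$ to $-3S^2+2S^3$. Since $F_1\in\cP_2$, comparing coefficients gives \eqref{F1}.

\end{document}
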